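\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Lower Bounds for Graph Sparsifiers in Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{sparsifier} of a weighted graph is a graph with few edges that approximates the energy $\sum w_{uv}\|f(u)-f(v)\|^p$ of every map $f$ on the vertices. For maps into Hilbert space and $p\le 2$, every $n$-vertex graph has a sparsifier with $O(n)$ edges, by a theorem of Batson, Spielman, and Srivastava. In 2011, Naor posed the problem of extending this theorem to other geometries. Banach lattices of finite cotype are natural candidates, since every expander sparsifies the complete graph in all of them. We show that the extension is false. We construct a uniformly convex lattice of type $2$ and of cotype $q$ for every $q>2$ in which, for every $p$ and every constant distortion, some graphs require $n(\log n)^{\Omega(1)}$ edges. For spaces that are $\lambda$-isomorphic to Hilbert space and $p\le2$, we find the exact threshold: subgraph sparsifiers of linear size exist at every distortion above $\lambda^2$, and can fail to exist at every distortion below it.

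Two applications follow. The lower bound holds in a uniformly convex space with a symmetric basis. For sampling the rows of a matrix with $d$ columns, the size jumps from $\mathrm{poly}(d)$ to $\exp(\Omega(d))$ at the same threshold $\lambda^2$.
\end{abstract}

\section{Introduction}

Graph sparsification is a basic tool in cut algorithms, Laplacian solvers, and dimension reduction. The input is a weighted graph $G=(V,E,w)$ on $n$ vertices, and the task is to find a weighted graph $H$ on $V$ with few edges such that
\begin{equation}\label{eq:spectral}
\E_G(f)\le \E_H(f)\le(1+\eps)\E_G(f),\qquad \E_G(f)=\sum_{\{u,v\}\in E}w_{uv}|f(u)-f(v)|^2,
\end{equation}
for every $f:V\to\mathbb R$. After a series of bounds with logarithmic overhead \cite{BK96,ST11,SS11}, the optimal size was obtained by Batson, Spielman, and Srivastava.

\begin{Theorem}[\cite{BSS12}]\label{thm:bss}
For $\eps\in(0,1)$, every weighted graph on $n$ vertices has a reweighted subgraph $H$ with $O(n/\eps^2)$ edges that satisfies \eqref{eq:spectral}.
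\end{Theorem}

The energy depends only on the distances between the values of $f$, so it makes sense in any metric space. In the last section of his Bourbaki seminar on Theorem~\ref{thm:bss}, Naor \cite{Nao12} raised the problem of \emph{nonlinear sparsification}: to find sparse approximations, up to a constant factor, when $|x-y|^2$ is replaced by a non-Euclidean kernel such as $d(x,y)^p$. We study this problem for Banach spaces.

\begin{Definition}[Sparsifier]
Let $X$ be a Banach space and $1\le p<\infty$. For $f:V\to X$, the \emph{length} of a pair $\{u,v\}$ is $\|f(u)-f(v)\|_X$, and $\E_G(f)$ is the weighted sum of the $p$-th powers of the lengths of the edges of $G$. A weighted graph $H$ on $V$ is an \emph{$(X,p)$-sparsifier of distortion $D$} if
\[
\E_G(f)\le\E_H(f)\le D^p\,\E_G(f)\qquad\text{for every } f:V\to X.
\]
It is a \emph{subgraph sparsifier} if all of its edges are edges of $G$.
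\end{Definition}

The best understood case is the complete graph, where the problem is to find expanders with respect to $X$. Such expanders exist for every uniformly convex space \cite{Laf08,MN14}. Moreover, \emph{every} expander works when $X=L_q$ \cite{Mat97}, and more generally when $X$ is a Banach lattice of finite cotype \cite{OS94,Oza04,Pis10}. The dependence on the cotype was improved in \cite{ADTT24} and made linear in \cite{Pol26}. For general graphs and $p=1$, there are sparsifiers with $\tilde O(n\dim X)$ edges \cite{JLLS23}, which gives nothing in high dimension.

\subsection{Sparsification in Banach spaces}

The question we consider is whether every graph has a sparsifier with $O(n)$ edges whose distortion depends only on $X$ and $p$.

\subsubsection{Sparsifiers near Hilbert space}\label{sec:upper}

Summing \eqref{eq:spectral} over coordinates extends it to Hilbert-valued maps. For $p\le r\le2$, the metric $\|x-y\|_r^{p/2}$ on $L_r$ embeds isometrically into Hilbert space \cite{Sch38}. Hence the subgraph $H$ of Theorem~\ref{thm:bss} also approximates the $L_r$-valued $p$-energy $\E^{r}$ within $1+\eps$. If $\|v\|_r\le\|v\|_X\le\lambda\|v\|_r$, then
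\begin{equation}\label{eq:upper}
\E_G^X\le\lambda^p\E_G^r\le\lambda^p\E_H^r\le\lambda^p\E_H^X\le\lambda^{2p}\E_H^r\le(1+\eps)\lambda^{2p}\E_G^X .
\end{equation}
So $H$, with its weights multiplied by $\lambda^p$, has distortion at most $(1+\eps)\lambda^2$ in $X$. Together with Bourgain's embedding theorem \cite{Bou85}, the same calculation gives linear size and distortion $O(\log^2n)$ in every Banach space when $p\le2$.

\subsubsection{Challenges for other norms}

In $\ell_\infty$, lower bounds follow from the girth argument for spanners \cite{ADD93}. If $G$ has large girth and $H$ is a sparse subgraph, then the path metric of $H$ makes every omitted edge long. This metric is usually unavailable in a lattice of finite cotype. Indeed, if $H$ is a regular expander, then the results above force most pairs of vertices to be within a constant multiple of the average edge length.

The unit spheres of these lattices are also uniformly homeomorphic to the Hilbert sphere \cite{OS94}. A recent preprint \cite{Pre26} constructs a super-reflexive space whose sphere does not embed uniformly into Hilbert space, but that phenomenon cannot occur here. To our knowledge, no lattice of finite cotype was known to lack linear-size sparsifiers of constant distortion.

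\subsection{Lower bounds for uniformly convex lattices}

Our main result answers Naor's problem negatively for lattices of finite cotype, and hence for uniformly convex spaces.

\begin{Theorem}[No linear-size sparsifiers]\label{thm:main}
There is a uniformly convex and uniformly smooth Banach space $X$ with a $1$-unconditional basis, of type $2$ and of cotype $q$ for every $q>2$, with the following property. For every $D\ge1$ there is $c>0$ such that, for all large $n$, there is an unweighted $n$-vertex graph all of whose $(X,p)$-sparsifiers of distortion $D$ have at least $n(\log n)^c$ edges, for every $1\le p<\infty$.
\end{Theorem}

The sparsifier is not required to be a subgraph. For $p\le2$, the type and cotype in the theorem are best possible. A space of type $2$ and cotype $2$ is isomorphic to Hilbert space \cite{Kwa72}, and then \eqref{eq:upper} applies.

\subsubsection{Initial bound for small distortion}

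Map each vertex $u$ of the complete graph to the basis vector $e_u$. The absolute value of the difference across an edge is the indicator of a two-element set, and two such sets share at most half of their elements. Given a candidate sparsifier, we change the norm so that it grows on the sets of the omitted edges and stays fixed on the others.

We do this by maximizing a weighted $\ell_r$ norm over a convex set of weights. Raising the weights to the power $1-r/s$ keeps the lattice $s$-concave, and so keeps its cotype finite. If the sets overlap in at most a $\theta$ fraction, then we can stretch any subfamily by a factor $\theta^{-(1/r-1/s)}$. Choosing values freely on nearly disjoint sets is a familiar device for submodular functions \cite{BH11} and unconditional bodies \cite{Rud16}. Fractional powers of weights are standard in the interpolation of lattices \cite{Pis79}. For the complete graph we have $\theta=1/2$, which rules out only small distortion.

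\subsubsection{Reaching every distortion}

We therefore need a graph of large degree, and a map under which \emph{all} pairs of edges have nearly disjoint supports. There are two obstacles. If each vertex has its own coordinate, then adjacent edges overlap. If the map is linear on a hypercube, then parallel edges overlap.

We start from the $\mathbb Z_2$-homology cover of a graph of large girth. Arzhantseva, Guentner, and \v Spakula \cite{AGS12} and Ostrovskii \cite{Ost12} used these covers to construct embeddings into Hilbert space and $\ell_1$. The cover is a subgraph of a hypercube in which parallel edges are far apart. We then record the restriction of each vertex to a random $\theta$ fraction of the coordinates, as in bit sampling \cite{IM98}. Edges in different directions are rarely both cut, and parallel edges rarely have the same restriction. This removes both obstacles. Finally, we show that the length of an arbitrary pair of vertices is affected by only boundedly many edges, which handles sparsifiers that are not subgraphs.

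\subsection{A sharp threshold for subgraph sparsifiers}

Our second result shows that the calculation \eqref{eq:upper} is optimal, even under convexity and concavity assumptions that are arbitrarily close to those of $\ell_r$.

\begin{Theorem}[Sharp threshold]\label{thm:threshold}
Let $1\le r<s<\infty$ and $\lambda>1$. There are $c>0$ and a lattice $X$ that is $\lambda$-isomorphic to $\ell_r$, and is $r$-convex and $s$-concave with constants $1$, such that:
\begin{itemize}
\item If $p\ge1$, $D<\lambda^2$, and $n$ is large, then some $n$-vertex graph has no subgraph $(X,p)$-sparsifier of distortion $D$ with fewer than $n(\log n)^c$ edges.
\item If $p\le r\le 2$ and $D>\lambda^2$, then every $n$-vertex graph has one with $O(n)$ edges.
\end{itemize}
\end{Theorem}

We also obtain a complete answer in terms of convexity and concavity when $p\le r\le2$ and $r\le s<\infty$. All $r$-convex, $s$-concave lattices admit linear-size sparsifiers of constant distortion if and only if $r=s$. When $r=s$, the lattice is isomorphic to an $L_r$ space \cite[Sections 1.b and 1.d]{LT79}, so \eqref{eq:upper} applies. The converse is Corollary~\ref{cor:linear}.

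\subsection{Applications: symmetric norms}

The norms in our construction single out particular sets of coordinates. One might therefore hope that invariance under permutations restores sparsification. It does not.

\begin{Theorem}\label{thm:symmetric}
There is a uniformly convex space with a symmetric basis that satisfies the lower bound of Theorem~\ref{thm:main}.
\end{Theorem}

\subsection{Applications: vector-valued row sampling}

Graph sparsification is row sampling for an incidence matrix. For a general $A\in\mathbb R^{N\times d}$, a \emph{row sample of distortion $D$} is a vector $a\in\mathbb R_{\ge0}^N$ such that
\[
\sum_{i=1}^N\|(Az)_i\|_X^p\le\sum_{i=1}^Na_i\|(Az)_i\|_X^p\le D^p\sum_{i=1}^N\|(Az)_i\|_X^p\qquad\text{for every }z\in X^d.
\]
Its size is the number of nonzero $a_i$. For $X=\mathbb R$, Lewis weight sampling gives size $\tilde O(d^{\max\{1,p/2\}})$ at every constant distortion $D>1$ \cite{BLM89,CP15}. For general matrices, our threshold separates polynomial size from exponential size.

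\begin{Theorem}\label{thm:rows}
Let $X$ be the space of Theorem~\ref{thm:threshold} with $r=2$, and fix $p\ge1$. If $D>\lambda^2$, then every matrix with $d$ columns has a row sample of distortion $D$ and size $\tilde O(d^{\max\{1,p/2\}})$. If $D<\lambda^2$, then some matrix with $d$ columns requires size $\exp(\Omega(d))$.
\end{Theorem}

\subsection{Open directions}

Our lower bound for graphs exceeds linear size by only a power of $\log n$. It leaves the following question open.

\begin{Question}
Does every lattice of finite cotype admit sparsifiers of constant distortion with $n^{1+o(1)}$ edges?
\end{Question}

A negative answer would follow from graphs of degree $n^{c(\theta)}$ whose edges have supports that overlap in at most a $\theta$ fraction, for every $\theta>0$. These cannot be subgraphs of a hypercube, whose average degree is at most $\log_2n$.

Our spaces are also built for the purpose. We do not address the real line with $p>2$, which Naor singles out, or other classical spaces.

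\begin{Question}
Do the Schatten classes admit linear-size sparsifiers of constant distortion?
\end{Question}

\section{Preliminaries}

\subsection{Banach lattices}

The lattices we construct are sequence spaces with a $1$-unconditional basis, and all operations on vectors are coordinatewise. A lattice is \emph{$r$-convex} with constant $M$ if the first inequality below holds for all finite families $(v_j)$, and \emph{$s$-concave} with constant $M$ if the second does:
\[
\Big\|\Big(\sum_j|v_j|^r\Big)^{1/r}\Big\|\le M\Big(\sum_j\|v_j\|^r\Big)^{1/r},\qquad
\Big(\sum_j\|v_j\|^s\Big)^{1/s}\le M\Big\|\Big(\sum_j|v_j|^s\Big)^{1/s}\Big\|.
\]

\begin{Theorem}[{\cite[1.d.5, 1.f.1, 1.f.3]{LT79}}]\label{thm:lt}
A lattice that is $s$-concave with constant $M$ is $q$-concave with constant $M$ for all $q\ge s$. A lattice that is $2$-convex and $q$-concave, where $2\le q<\infty$, has type $2$ and cotype $q$. If both constants equal $1$, then it is uniformly convex and uniformly smooth.
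\end{Theorem}

\begin{Fact}\label{fact:sum}
Let $r\le s$. An $\ell_r$-sum of lattices that are $r$-convex with constant $1$ and $s$-concave with constant $M$ has the same two properties.
\end{Fact}
\begin{proof}
Convexity follows by exchanging the order of summation. For concavity, let $v_{jk}$ be the $k$-th component of $v_j$. Minkowski's inequality in $\ell_{s/r}$ gives
\[
\Big(\sum_j\Big(\sum_k\|v_{jk}\|^r\Big)^{s/r}\Big)^{r/s}\le\sum_k\Big(\sum_j\|v_{jk}\|^s\Big)^{r/s}\le M^r\sum_k\Big\|\Big(\sum_j|v_{jk}|^s\Big)^{1/s}\Big\|^r.\qedhere
\]
\end{proof}

\subsection{Graphs of large girth}

\begin{Theorem}[\cite{ES63}]\label{thm:es}
For integers $\Delta\ge4$ and $g\ge2$, there is a $\Delta$-regular graph of girth at least $g+1$ with at most $4\sum_{t=1}^{g-1}(\Delta-1)^t$ vertices, and hence with at most $\Delta^{g+1}$ edges.
\end{Theorem}

\section{Lattices with prescribed norms}

We use the following parameters in the rest of the paper.

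\begin{Definition}\label{def:param}
Given $1\le r<s<\infty$ and $\lambda>1$, let
\[
\beta=1-\frac rs,\qquad \Lambda=\lambda^{r/\beta},\qquad \theta=\frac1{\lceil\Lambda\rceil},\qquad g=2\Big\lceil\frac1\theta\ln\frac1\theta\Big\rceil .
\]
Then $\theta\le1/2$, $\Lambda\theta\le1$, and $(1-\theta)^{g/2}\le\theta$.
\end{Definition}

Let $\mu$ be a measure with positive masses on a finite set $\Omega$, and let $\mathcal S$ be a family of subsets of $\Omega$. Let $W$ be the convex hull of the constant function $\one$ and the functions $\Lambda\one_S$ for $S\in\mathcal S$. We write $Y(\Omega,\mu,\mathcal S)$ for $\mathbb R^\Omega$ with the norm
\[
\|v\|=\max_{w\in W}\Big(\int|v|^r\,w^\beta\,d\mu\Big)^{1/r}.
\]

\begin{Lemma}[Prescribed norms]\label{lem:lattice}
The space $Y(\Omega,\mu,\mathcal S)$ is a lattice with the following properties.
\begin{enumerate}
\item $\|v\|_{L_r(\mu)}\le\|v\|\le\lambda\|v\|_{L_r(\mu)}$ for every $v$.
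\item It is $r$-convex and $s$-concave with constants $1$.
\item If $S\in\mathcal S$, then $\|\one_S\|=\lambda\,\mu(S)^{1/r}$.
\item If $\mu(U\cap S)\le\theta\mu(U)$ for every $S\in\mathcal S$, then $\|\one_U\|=\mu(U)^{1/r}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The norm is a maximum of weighted $L_r$ seminorms, so it is a lattice norm and is $r$-convex with constant $1$. Item 1 holds because $\one\in W$ and every $w\in W$ satisfies $w^\beta\le\Lambda^\beta=\lambda^r$. Item 3 follows by taking $w=\Lambda\one_S$.

For concavity, let $v_1,\dots,v_k$ be nonzero, and let $w_j\in W$ attain $\|v_j\|$. Put $\Sigma=\sum_j\|v_j\|^s$ and $c_j=\|v_j\|^s/\Sigma$. Since $s\beta+r=s$, H\"older's inequality with exponents $s/r$ and $1/\beta$ gives
\[
\Sigma^{r/s}=\sum_jc_j^\beta\|v_j\|^r=\int\sum_j|v_j|^r(c_jw_j)^\beta\,d\mu\le\int\Big(\sum_j|v_j|^s\Big)^{r/s}\Big(\sum_jc_jw_j\Big)^\beta d\mu .
\]
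The weight $\sum_jc_jw_j$ lies in $W$, so the right side is at most $\|(\sum_j|v_j|^s)^{1/s}\|^r$. This proves item 2.

For item 4, we may assume that $U$ is nonempty. The average of $\Lambda\one_S$ over $U$ is at most $\Lambda\theta\le1$. Thus every $w\in W$ has average at most $1$ over $U$, and by Jensen's inequality so does $w^\beta$. Hence $\|\one_U\|^r\le\mu(U)$, and item 1 gives equality.
\end{proof}

\begin{Definition}
The space $X(r,s,\lambda)$ is the $\ell_r$-sum of the countably many spaces $Y(\Omega,\mu,\mathcal S)$ with $\Omega=[N]$ for some $N$ and with rational masses $\mu$.
\end{Definition}

By Lemma~\ref{lem:lattice} and Fact~\ref{fact:sum}, $X(r,s,\lambda)$ is $r$-convex and $s$-concave with constants $1$, and it is $\lambda$-isomorphic to $\ell_r$ as a lattice. This space is fixed before any graph or sparsifier is chosen.

\section{Lower bounds}

\begin{Theorem}[Sparsifier lower bounds]\label{thm:formal}
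Let $X=X(r,s,\lambda)$. For all integers $\Delta\ge4$ and $n\ge2^{\Delta^{g+1}}$, there is an unweighted $n$-vertex graph $G$ such that the following hold for every $p\ge1$.
\begin{enumerate}
\item[(a)] Every $(X,p)$-sparsifier of $G$ of distortion $D<\lambda$ has at least $(1-D/\lambda)\,\Delta n/(16g)$ edges.
\item[(b)] Every subgraph $(X,p)$-sparsifier of $G$ of distortion $D<\lambda^2$ has at least $(1-D/\lambda^2)\,\Delta n/(8\lambda^p)$ edges.
\end{enumerate}
\end{Theorem}

The key step is the next theorem, which is proved in Appendix~\ref{app:edges}. It says that the edges of a certain graph can be stretched independently, and that each pair of vertices is affected by only a few of them.

\begin{Theorem}[Independent edge lengths]\label{thm:independent}
For every $\Delta\ge4$, there are a $\Delta$-regular graph $\Gamma=(V,E)$ with $|V|\le2^{\Delta^{g+1}}$ and maps $f_F:V\to X(r,s,\lambda)$, one for each $F\subseteq E$, such that:
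\begin{enumerate}
\item Under $f_F$, the edges in $F$ have length $\lambda$ and all other edges have length $1$.
\item For each pair $h$ of distinct vertices, there is a set $N(h)\subseteq E$ with $|N(h)|\le2g$ such that $h$ has the same length under $f_F$ and $f_\emptyset$ whenever $F\cap N(h)=\emptyset$.
\end{enumerate}
\end{Theorem}

For subgraphs, we combine this with an elementary estimate.

\begin{Lemma}\label{lem:count}
Let $a\in\mathbb R_{\ge0}^N$ and $D<\lambda^2$. Suppose that $\sum_i\ell_i^p\le\sum_ia_i\ell_i^p\le D^p\sum_i\ell_i^p$ for all $\ell\in\{1,\lambda\}^N$. Then $a$ has at least $(1-D/\lambda^2)N/(2\lambda^p)$ nonzero entries.
\end{Lemma}
\begin{proof}
Let the support of $a$ have size $\delta N$. Taking $\ell_i=\lambda$ exactly off the support gives $(1-\delta)\lambda^pN\le\sum_ia_i$. Taking $\ell_i=\lambda$ exactly on the support gives $\lambda^p\sum_ia_i\le D^p(1+\delta\lambda^p)N$. Therefore
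\[
1-\delta\le(D/\lambda^2)^p(1+\delta\lambda^p)\le D/\lambda^2+\delta\lambda^p,
\]
and the claim follows from $1+\lambda^p\le2\lambda^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Let $G$ consist of $K=\lfloor n/|V|\rfloor\ge n/(2|V|)$ disjoint copies of $\Gamma$, together with isolated vertices. The total number of edges is $K|E|\ge\Delta n/4$. Given a copy, let $\pi$ map the vertices of $G$ to $V$ by acting as the identity on that copy and sending every other vertex to one fixed vertex. Edges in the other copies have length $0$ under every $f_F\circ\pi$.

For (b), the maps $f_F\circ\pi$ verify the hypothesis of Lemma~\ref{lem:count} for the weights that the sparsifier puts on the chosen copy. Summing the conclusion over the copies gives the bound.

For (a), let $H$ be a sparsifier with $M$ edges. Choose a copy that is touched by at most $2M/K$ of them. Let $Q$ be the set of pairs $\{\pi(u),\pi(v)\}$ over the edges $\{u,v\}$ of $H$ with $\pi(u)\ne\pi(v)$. Each such edge touches the chosen copy, so $|Q|\le2M/K$. Put
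\[
F=E\setminus\bigcup_{h\in Q}N(h),\qquad\text{so that}\qquad|F|\ge|E|-4gM/K.
\]
Every edge of $H$ has the same length under $f_F\circ\pi$ as under $f_\emptyset\circ\pi$. Hence
\[
\lambda^p|F|\le\E_G(f_F\circ\pi)\le\E_H(f_F\circ\pi)=\E_H(f_\emptyset\circ\pi)\le D^p\,\E_G(f_\emptyset\circ\pi)=D^p|E|.
\]
Thus $|F|\le(D/\lambda)|E|$, and so $M\ge(1-D/\lambda)K|E|/(4g)\ge(1-D/\lambda)\Delta n/(16g)$.
\end{proof}

\begin{Remark}
Part (a) uses only that the estimate is determined by the lengths of the chosen pairs. It therefore applies to deterministic algorithms that query distances adaptively and approximate $\E_\Gamma(f)$ within a factor $D^p$. Answer the queries according to $f_\emptyset$, and choose $F$ afterwards. At least $(1-D/\lambda)|E|/(2g)$ queries are needed.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Take $X=X(r,s,\lambda)$. The upper bound is \eqref{eq:upper}. For the lower bound, apply Theorem~\ref{thm:formal}(b) with $\Delta=\lfloor(\log_2n)^{1/(g+1)}\rfloor$, and take $c=1/(g+2)$.
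\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the $\ell_2$-sum of the spaces $X_k=X(2,2+2/k,k)$ over the integers $k\ge2$. Each $X_k$ is $2$-convex and $3$-concave with constants $1$. By Fact~\ref{fact:sum} and Theorem~\ref{thm:lt}, $X$ is uniformly convex and uniformly smooth, and has type $2$.

Fix $q>2$. All but finitely many $X_k$ are $q$-concave with constant $1$. Each remaining $X_k$ is $k$-isomorphic to $\ell_2$ as a lattice, so it is $q$-concave with constant $k$. Hence $X$ is $q$-concave and has cotype $q$.

Given $D$, choose $k\ge2D$. An $(X,p)$-sparsifier is also an $(X_k,p)$-sparsifier. Apply Theorem~\ref{thm:formal}(a) to $X_k$ with $\Delta=\lfloor(\log_2n)^{1/(g+1)}\rfloor$, and take $c=1/(g+2)$.
\end{proof}

Letting $\lambda$ grow with $n$ gives a lower bound on the distortion at linear size.

\begin{Corollary}\label{cor:linear}
For $1\le r<s<\infty$, there is a lattice $Z$ that is $r$-convex and $s$-concave with constants $1$ and has the following property. For every $C\ge1$ and all large $n$, there is an $n$-vertex graph whose $(Z,p)$-sparsifiers with at most $Cn$ edges all have distortion
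\[
\Omega_{C,r,s}\Big(\Big(\frac{\log\log n}{(\log\log\log n)^2}\Big)^{1/r-1/s}\Big).
\]
\end{Corollary}
\begin{proof}
Let $Z$ be the $\ell_r$-sum of the spaces $X(r,s,k)$ over $k\ge2$. Write $L=\log\log n/(\log\log\log n)^2$, and take $\lambda=\lfloor(\eta L)^{1/r-1/s}\rfloor$ for a small constant $\eta=\eta(C)>0$. Then $\Lambda\le\eta L$ and $g=O(\eta L\log L)$. For $\Delta=\lceil33Cg\rceil$, we have $(g+1)\log\Delta=O_C(\eta\log\log n)$. So $n\ge2^{\Delta^{g+1}}$ when $\eta$ is small enough. By Theorem~\ref{thm:formal}(a), distortion $\lambda/2$ requires at least $\Delta n/(32g)>Cn$ edges.
\end{proof}

\appendix

\section{Graphs with nearly disjoint edges}\label{app:edges}

This appendix proves Theorem~\ref{thm:independent}, with the parameters of Definition~\ref{def:param}. An edge $e$ of the hypercube $\{0,1\}^m$ has \emph{direction} $i$ if its endpoints differ in coordinate $i$. For such an edge and a point $u$, let $J(e,u)$ be the set of coordinates other than $i$ in which $u$ differs from the endpoints of $e$. Write $d(e,u)=|J(e,u)|$.

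\subsection{Separating parallel edges}

The following graph is the homology cover used in \cite{AGS12,Ost12}.

\begin{Lemma}\label{lem:cover}
For every $\Delta\ge4$, there is a $\Delta$-regular subgraph $\Gamma=(V,E)$ of $\{0,1\}^m$, with $m\le\Delta^{g+1}$, in which any two distinct edges of the same direction $i$ differ in at least $g$ coordinates other than $i$.
\end{Lemma}
\begin{proof}
Let $B$ be the graph of Theorem~\ref{thm:es}, identify its edges with $[m]$, and fix a vertex $o$ of $B$. View $x\in\mathbb F_2^m$ as a set of edges of $B$. Let $\partial x$ be the indicator, over $\mathbb F_2$, of the vertices that have odd degree in $x$. Let $V$ consist of those $x$ for which $\partial x=\one_o+\one_a$ for some vertex $a$ of $B$. This vertex is unique, and we call it the \emph{label} of $x$. The set $V$ contains $0$, whose label is $o$.

If $x$ has label $a$ and $i=\{a,b\}$ is an edge of $B$, then $x+\one_i$ lies in $V$ and has label $b$. Join these two points. This defines a $\Delta$-regular subgraph of the hypercube.

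Consider two distinct edges of direction $i=\{a,b\}$, and let $x\ne y$ be their endpoints with label $a$. Then $\partial(x+y)=0$, so $x+y$ is a nonempty subgraph of $B$ in which all degrees are even. It contains a cycle, and therefore has at least $g+1$ edges. At most one of them is $i$.
\end{proof}

\subsection{Estimates on the overlaps}

Let $T\subseteq[m]$ be a random set that contains each coordinate independently with probability $\theta$. Define
\[
\Omega=\{(R,z):R\subseteq[m],\ z\in\{0,1\}^R\},\qquad\mu(R,z)=\frac{\Pr[T=R]}{2\theta}.
\]
These masses are positive and rational. For $x\in V$, let $C_x=\{(R,x|_R):R\subseteq[m]\}$. For a pair $h=\{x,y\}$, let $S_h=C_x\triangle C_y$, and let $I_h$ be the set of coordinates in which $x$ and $y$ differ.

The set $S_h$ consists of the two distinct points $(R,x|_R)$ and $(R,y|_R)$ for each $R$ that meets $I_h$. Hence
\begin{equation}\label{eq:mass}
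\theta\mu(S_h)=\Pr[T\cap I_h\ne\emptyset]=1-(1-\theta)^{|I_h|}.
\end{equation}
In particular, $\mu(S_h)\ge1$ for every pair, and $\mu(S_e)=1$ for every edge $e$.

\begin{Lemma}[Few large overlaps]\label{lem:overlap}
For a pair $h$ of distinct vertices of $\Gamma$, let
\[
N(h)=\{e\in E:\mu(S_e\cap S_h)>\theta\mu(S_h)\}.
\]
Then $|N(h)|\le2g$. If $h\in E$, then $N(h)=\{h\}$.
\end{Lemma}
\begin{proof}
Let $h=\{x,y\}$, and let $e$ be an edge of direction $i$. The endpoints of $e$ take both values in coordinate $i$. So a point $(R,u|_R)$ belongs to $S_e$ exactly when $i\in R$ and $R$ avoids $J(e,u)$. Therefore
\begin{equation}\label{eq:overlap}
\mu(S_e\cap S_h)=\frac1{2\theta}\sum_{u\in\{x,y\}}\Pr\big[i\in T,\ T\cap I_h\ne\emptyset,\ T\cap J(e,u)=\emptyset\big].
\end{equation}

Suppose first that $i\notin I_h$. The events $i\in T$ and $T\cap I_h\ne\emptyset$ are independent. Dropping the third condition in \eqref{eq:overlap} and using \eqref{eq:mass}, we get $\mu(S_e\cap S_h)\le\theta\mu(S_h)$. Thus $e\notin N(h)$.

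Now suppose that $i\in I_h$. The condition $i\in T$ implies $T\cap I_h\ne\emptyset$, and $i\notin J(e,u)$. So \eqref{eq:overlap} becomes
\begin{equation}\label{eq:exact}
\mu(S_e\cap S_h)=\tfrac12\big((1-\theta)^{d(e,x)}+(1-\theta)^{d(e,y)}\big).
\end{equation}
We distinguish two cases according to the size of $I_h$.

\emph{Case 1: $|I_h|\ge g+1$.} Then $d(e,x)+d(e,y)\ge|I_h|-1\ge g$, so one of the two exponents is at least $g/2$. Recall that $(1-\theta)^{g/2}\le\theta\le1/2$. By \eqref{eq:exact} and \eqref{eq:mass},
\[
\mu(S_e\cap S_h)\le\frac{1+\theta}2\le1-\theta^2\le1-(1-\theta)^{|I_h|}=\theta\mu(S_h).
\]
Thus $N(h)$ is empty.

\emph{Case 2: $|I_h|\le g$.} If both exponents in \eqref{eq:exact} are at least $g/2$, then the overlap is at most $\theta\le\theta\mu(S_h)$. So every $e\in N(h)$ satisfies $d(e,u)<g/2$ for some $u\in\{x,y\}$. By Lemma~\ref{lem:cover} and the triangle inequality, at most one edge of each direction satisfies this for a given $u$. Hence $|N(h)|\le2|I_h|\le2g$.

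Finally, let $h$ be an edge. Then $h\in N(h)$, and every member of $N(h)$ has the same direction as $h$. Any other edge $e$ of that direction has $d(e,x)=d(e,y)\ge g$, so it does not belong to $N(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Take $\Gamma$ from Lemma~\ref{lem:cover}, so that $|V|\le2^m\le2^{\Delta^{g+1}}$. For $F\subseteq E$, let $f_F(x)=\one_{C_x}$, regarded as a vector in the summand $Y(\Omega,\mu,\{S_e:e\in F\})$ of $X(r,s,\lambda)$. Since $|f_F(x)-f_F(y)|=\one_{S_h}$ for $h=\{x,y\}$, the length of $h$ is the norm of $\one_{S_h}$ in this summand.

If $F\cap N(h)=\emptyset$, then item 4 of Lemma~\ref{lem:lattice} shows that this length is $\mu(S_h)^{1/r}$, which is also the length under $f_\emptyset$. Together with Lemma~\ref{lem:overlap}, this proves the second assertion. Since $N(e)=\{e\}$ and $\mu(S_e)=1$, it also shows that the edges outside $F$ have length $1$. The edges in $F$ have length $\lambda$ by item 3 of Lemma~\ref{lem:lattice}.
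\end{proof}

\section{Missing proofs for applications}

\subsection{Symmetric norms}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Davis \cite{Dav75} proved that every uniformly convex space with an unconditional basis is isomorphic to a complemented subspace of a uniformly convex space with a symmetric basis. Apply this to the space $X$ of Theorem~\ref{thm:main}. We obtain a space $Z$ that contains a $\kappa$-isomorphic copy of $X$ for some $\kappa<\infty$. As in \eqref{eq:upper}, a $(Z,p)$-sparsifier of distortion $D$ becomes an $(X,p)$-sparsifier of distortion $\kappa^2D$ after its weights are rescaled. Theorem~\ref{thm:main} now applies.
\end{proof}

\subsection{Vector-valued row sampling}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
For the upper bound, take a scalar row sample of distortion $1+\eps$ \cite{BLM89,CP15}. If $\gamma$ is a standard Gaussian vector, then $\mathbb E|\langle\gamma,y\rangle|^p$ is a fixed multiple of $\|y\|_2^p$. Applying the scalar guarantee to $(\langle\gamma,z_j\rangle)_{j\le d}$ and averaging over $\gamma$ gives distortion $1+\eps$ in Hilbert space. The calculation \eqref{eq:upper} then gives distortion $(1+\eps)\lambda^2$ in $X$.

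For the lower bound, let $q=2/\theta$, assume that $d\ge q$, and let $k=\lfloor d/q\rfloor$. A fixed word in $[q]^k$ agrees with a uniformly random word in $k/q$ positions on average. By the Chernoff bound, they agree in more than $2k/q=\theta k$ positions with probability at most $\exp(-k/(3q))$. A greedy choice therefore gives
\[
N\ge\exp(k/(3q))\ge\exp(\theta^2d/24)
\]
words, any two of which agree in at most $\theta k$ positions. Their graphs are sets $S_1,\dots,S_N\subseteq[k]\times[q]$ of size $k$, with pairwise intersections of size at most $\theta k$. Identify $[k]\times[q]$ with a subset of $[d]$, and let $A$ have rows $\one_{S_1},\dots,\one_{S_N}$.

Give each point of $\Omega=[d]$ mass $\mu=1/k$. For $F\subseteq[N]$, let $z_j=\one_{\{j\}}$ in the summand $Y(\Omega,\mu,\{S_i:i\in F\})$. Then $(Az)_i=\one_{S_i}$. By Lemma~\ref{lem:lattice}, this vector has norm $\lambda$ if $i\in F$ and norm $1$ otherwise. Lemma~\ref{lem:count} shows that every row sample of distortion $D<\lambda^2$ has size at least $(1-D/\lambda^2)N/(2\lambda^p)=\exp(\Omega(d))$.
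\end{proof}

\end{document}
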